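\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\BD}{\mathrm{BD}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Continuously many BD classes: a short proof]{Continuously many bounded displacement classes of substitution tilings: a short proof}
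\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solomon showed that the tiling space of a primitive substitution in $\R^d$ contains continuously many bounded displacement classes, provided that the substitution matrix has a suitable large eigenvalue and that a certain pair of patches exists. We give a short, self-contained proof, based on one application of Fubini's theorem to two supertiles. It needs neither the pair of patches nor finite local complexity, and it makes no comparison with a lattice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two tilings $\cS,\cS'$ of $\R^d$, with tiles of bounded diameter, are \emph{bounded displacement (BD) equivalent} if there are a bijection $\phi:\cS\to\cS'$ and a number $R$ such that
\begin{equation}\label{eq:BD}
\|x-y\|\le R\qquad\text{for all } T\in\cS,\ x\in T,\ y\in\phi(T).
\end{equation}
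Equivalently, after a point is marked in every tile, the two families of points can be matched by moving each point a bounded distance. A tiling whose marked points can be matched in this way with a lattice is called \emph{uniformly spread}.

Laczkovich \cite{Lac} characterized uniformly spread sets by their discrepancy, and Solomon \cite{Sol14} derived from this an eigenvalue criterion for substitution tilings. A test for the non-equivalence of two arbitrary Delone sets appears in \cite{FSS}. It was applied in \cite{Sol20} to show that a single substitution tiling space may contain $\cont$ classes. Smilansky and Solomon \cite{SS22} then proved that a compact minimal space of Delone sets either consists of uniformly spread sets or contains $\cont$ classes. Independently, Frettl\"oh, Garber and Sadun \cite{FGS} obtained this dichotomy under finite local complexity, with a shorter argument. A recent survey is \cite{SS26}.

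The purpose of this note is to give a simpler proof of the main theorem of \cite{Sol20}. For a primitive substitution rule $\varrho$, let $\X_\varrho$ be its tiling space and $\BD(\X_\varrho)$ the set of BD classes in it. Let $\lambda_1>|\lambda_2|\ge\dots\ge|\lambda_n|$ be the eigenvalues of the substitution matrix $M_\varrho$. The definitions, and the assumptions on the tiles, are those of \cite{Sol20} and are recalled in \S\ref{sec:background}.

\begin{thm}\label{thm:main}
Let $\varrho$ be a primitive substitution rule in $\R^d$. Suppose that for some $t\ge2$ we have $|\lambda_t|>\lambda_1^{(d-1)/d}$, and that $M_\varrho$ has a $\lambda_t$-eigenvector whose coordinates do not sum to zero. Then $|\BD(\X_\varrho)|=\cont$.
\end{thm}

Theorem 1.1 of \cite{Sol20} assumes in addition that there are two legal patches with the same support, up to translation, whose tile counts satisfy a non-orthogonality condition. The statement without this assumption is Conjecture 1.3 there. For tiles that are biLipschitz homeomorphic to balls it was deduced in \cite[Corollary 1.2]{SS22} from the dichotomy and \cite{Sol14}. Apart from the weaker regularity required of the tiles, our contribution is therefore the proof. The following special case covers the planar example of \cite{Sol20}.

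\begin{cor}\label{cor:two}
If $\varrho$ is a primitive substitution rule on two prototiles of different volumes and $|\lambda_2|>\lambda_1^{(d-1)/d}$, then $|\BD(\X_\varrho)|=\cont$.
\end{cor}

We spread a unit of mass evenly over each tile and compare the masses that different tilings give to a test set, called a window. There are three simplifications.
\begin{itemize}
\item The masses of two windows $A,B$ are linked by the identity
\[
\int_B\mu(A+x)\,dx=\int_A\mu(B+y)\,dy .
\]
For two supertiles, it turns the eigenvalue hypothesis directly into a window whose mass changes greatly under translation (Lemma \ref{lem:key}). This replaces the special patches and the Jordan expansion of \cite{Sol20}. It also replaces the route through \cite{Sol14} and the dichotomy, which relies on Hall's marriage theorem.
\item All error terms are bounded by one elementary inequality, \eqref{eq:sweep}. Approximation by cubes and estimates for neighborhoods of boundaries are not needed.
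\item In \cite{Sol20,SS22,FGS} the windows also serve, up to small adjustments, as the supports of nested patches. They must then contain large balls, or centered copies of earlier patches. We keep the two roles apart, so the shape and position of a window are irrelevant.
\end{itemize}

The other ideas come from earlier work. Building tilings from binary words, and separating words that differ infinitely often, is the scheme of \cite{Sol20}; it is akin to the construction behind Mycielski's theorem \cite{Myc}. Choosing each window only after the repetitivity radius of the previous patches is known follows \cite{FGS,SS22}. Averaging one window over all of space, to compare it with the density, is used in \cite[\S3]{FGS}, and comparing a measure with its own translates is the theme of Dudko and Favorov \cite{DF}. For the passage from points to mass distributions see \cite{ST,KS}. In particular, a product coupling like the one in Lemma \ref{lem:estimates} appears in \cite[\S3]{KS}.

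\section{Background and definitions}\label{sec:background}

We write $\vol$ for Lebesgue measure, $B_R$ for the closed ball of radius $R$ about the origin, and $\chi_E$ for the indicator function of $E$. Set
\[
p(E):=\mathcal{H}^{d-1}(\partial E),
\]
where the Hausdorff measure $\mathcal H^{d-1}$ is defined by the sums $\sum_j\diam(U_j)^{d-1}$ over fine covers, with no normalizing constant. A \emph{window} is a compact set $E\subset\R^d$ with $p(E)<\infty$. Note that $\vol(\partial E)=0$, and that $p(sE+x)=s^{d-1}p(E)$ for $s>0$.

A \emph{tile} is a window with non-empty interior. A \emph{tiling} is a collection of tiles that cover $\R^d$ and have pairwise disjoint interiors. A \emph{patch} $P$ is a finite collection of tiles with pairwise disjoint interiors, and $\supp(P)$ is their union.

\subsection{Substitution tilings}

Fix tiles $T_1,\dots,T_n$, the \emph{prototiles}, and a number $\xi>1$. From now on every tile is a translate of some $T_i$, and $i$ is its \emph{type}. A \emph{substitution rule} assigns to each $T_i$ a patch $\varrho(T_i)$ with support $\xi T_i$. It acts on patches and tilings tile by tile, through $\varrho(T_i+x)=\varrho(T_i)+\xi x$. Translates of the patches $\varrho^k(T_i)$ are \emph{supertiles of level $k$}. A patch is \emph{legal} if it is contained in a supertile, and $\X_\varrho$ consists of the tilings all of whose patches are legal.

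The $(i,j)$ entry of $M_\varrho$ counts the tiles of type $i$ in $\varrho(T_j)$. We always assume that $\varrho$ is \emph{primitive}, that is, all large powers of $M_\varrho$ have positive entries. Let $\uu=(u_i)$, where $u_i=\vol(T_i)$. After a common rescaling of the prototiles we may assume that
\[
u_i\ge1\qquad\text{for all } i.
\]
Comparing volumes gives $\uu^TM_\varrho=\xi^d\uu^T$. Since $\uu$ is positive, $\lambda_1=\xi^d$ by the Perron--Frobenius theorem. Consequently, for $\vv\in\C^n$,
\begin{equation}\label{eq:orth}
M_\varrho\vv=\lambda_t\vv,\quad t\ge2\qquad\Longrightarrow\qquad \uu^T\vv=0 .
\end{equation}

The next lemma is standard, compare \cite{BG}. We include the proof to make clear that finite local complexity plays no role.

\begin{lem}\label{lem:rep}
There is a tiling $\TT\in\X_\varrho$ with the following property. For every legal patch $P$ there is an $r>0$ such that every ball of radius $r$ contains a point $y$ with $P\subset\TT-y$.
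\end{lem}

\begin{proof}
For large $b$, some tile of $\varrho^b(T_1)$ lies in the interior of $\xi^bT_1$. Substituting further and using primitivity, we find $a\ge 1$ and a tile $T_1+z\in\varrho^a(T_1)$ of type $1$ in the interior of $\xi^aT_1$. Then $T:=T_1+z/(1-\xi^a)$ satisfies $T\in\varrho^a(T)$ and $\xi^{-a}T\subset\inter T$. Iterating this inclusion gives $0\in T$, and hence $0\in\inter T$. So the patches $\varrho^{aj}(T)$, $j\in\N$, increase to a tiling $\TT\in\X_\varrho$ with $\varrho^a(\TT)=\TT$.

Let $P$ be legal. By primitivity there is a $j$ such that every supertile of level $aj$ contains a translate of $P$. These supertiles have bounded diameter and $\TT=\varrho^{aj}(\TT)$ is a union of them, which proves the claim.
\end{proof}

\subsection{Bounded displacement equivalence}

To a tiling $\cS$ we attach the function and the measure
\[
f_\cS:=\sum_{T\in\cS}\frac{\chi_T}{\vol(T)},\qquad \mu_\cS(E):=\int_E f_\cS(x)\,dx .
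\]
Distinct tiles overlap in null sets, so $0\le f_\cS\le1$ almost everywhere. For the same reason, if $P\subset\cS$ is a patch, then $P$ determines the restriction of $\mu_\cS$ to $\supp(P)$, and $\mu_\cS(\supp(P))=\#P$.

\begin{lem}\label{lem:estimates}
Let $\cS,\cS'\in\X_\varrho$.
\begin{enumerate}
\item[(a)] $|\mu_\cS(E+z)-\mu_\cS(E)|\le\|z\|\,p(E)$ for every window $E$ and every $z\in\R^d$.
\item[(b)] If $\cS$ and $\cS'$ are BD-equivalent, then there is a constant $C$ such that $|\mu_\cS(E)-\mu_{\cS'}(E)|\le C\,p(E)$ for every window $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts follow from the well-known inequality
\begin{equation}\label{eq:sweep}
\vol\big(E\,\triangle\,(E+z)\big)\le\|z\|\,p(E).
\end{equation}
To verify it, note that if exactly one of $x$, $x-z$ lies in $E$, then the segment between them meets $\partial E$. Thus $E\,\triangle\,(E+z)\subset\partial E+[0,1]z$. If $\diam(U)\le\delta$, then $U+[0,1]z$ fits in a box of volume $(\|z\|+\delta)\diam(U)^{d-1}$. Sum over a cover of $\partial E$ by such sets, take the infimum over covers, and let $\delta\to0$.

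Part (a) is now immediate, since $0\le f_\cS\le1$ almost everywhere. For (b), let $\phi$ and $R$ be as in \eqref{eq:BD}. Then
\[
\mu_\cS(E)-\mu_{\cS'}(E)=\sum_{T\in\cS}\frac{1}{\vol(T)\vol(\phi(T))}\iint_{T\times\phi(T)}\big(\chi_E(x)-\chi_E(y)\big)\,dx\,dy,
\]
with finitely many non-zero terms. The denominators are at least $1$, and the sets $T\times\phi(T)$ overlap in null sets and lie in $\{\|x-y\|\le R\}$. Substituting $y=x-z$, we obtain
\[
|\mu_\cS(E)-\mu_{\cS'}(E)|\le\int_{B_R}\vol\big(E\,\triangle\,(E+z)\big)\,dz\le R\vol(B_R)\,p(E). \qedhere
\]
\end{proof}

\section{Proof of Corollary \ref{cor:two}}\label{sec:example}

By \eqref{eq:orth}, a $\lambda_2$-eigenvector is a non-zero multiple of $(u_2,-u_1)^T$. As $u_1\ne u_2$, its coordinates do not sum to zero, and Theorem \ref{thm:main} applies. \qed

\medskip

In the example of \cite[\S3]{Sol20} the prototiles are a unit square and a $2\times1$ rectangle, $\xi=3$, and $M_\varrho=\left(\begin{smallmatrix}7&2\\1&8\end{smallmatrix}\right)$. Here $\lambda_2=6>3=\lambda_1^{1/2}$, so there are $\cont$ classes, however the tiles are arranged inside the inflated prototiles.

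\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\vv=(v_i)\in\C^n$ satisfy $M_\varrho\vv=\lambda_t\vv$ and $\one^T\vv\ne0$, where $\one=(1,\dots,1)^T$. The assumption on the eigenvalue reads $|\lambda_t|>\xi^{d-1}$. Fix the tiling $\TT$ of Lemma \ref{lem:rep} and write $\mu=\mu_\TT$.

\begin{lem}\label{lem:key}
For every $C>0$ there are a window $E$ and points $x_0,x_1\in\R^d$ such that
\[
|\mu(E+x_1)-\mu(E+x_0)|>C\,p(E).
\]
\end{lem}

\begin{proof}
Suppose that this fails for some $C$, so that $|\mu(E+x)-\mu(E)|\le C\,p(E)$ for all windows $E$ and all $x$. For any two windows $A,B$, Fubini's theorem gives
\[
\int_B\mu(A+x)\,dx=\int_B\int_A f_\TT(x+y)\,dy\,dx=\int_A\mu(B+y)\,dy .
\]
The left-hand side is within $C\vol(B)\,p(A)$ of $\vol(B)\,\mu(A)$, and the right-hand side is within $C\vol(A)\,p(B)$ of $\vol(A)\,\mu(B)$. Hence
\begin{equation}\label{eq:AB}
|\vol(B)\,\mu(A)-\vol(A)\,\mu(B)|\le C\big(\vol(B)\,p(A)+\vol(A)\,p(B)\big).
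\end{equation}

Put $N_i(k):=\#\varrho^k(T_i)$, which is the $i$th entry of $\one^TM_\varrho^k$. By Lemma \ref{lem:rep}, $\TT$ contains translates of $\varrho^k(T_i)$ and $\varrho^k(T_1)$. Let $A$ and $B$ be their supports. These are translates of $\xi^kT_i$ and $\xi^kT_1$, with $\mu(A)=N_i(k)$ and $\mu(B)=N_1(k)$. After division by $\xi^{kd}$, \eqref{eq:AB} becomes
\[
|u_1N_i(k)-u_iN_1(k)|\le C\big(u_1\,p(T_i)+u_i\,p(T_1)\big)\,\xi^{k(d-1)} .
\]
On the other hand $\sum_iv_iN_i(k)=\lambda_t^k\,\one^T\vv$, and $\sum_iv_iu_i=0$ by \eqref{eq:orth}. Therefore, as $k\to\infty$,
\[
u_1\lambda_t^k\,\one^T\vv=\sum_{i=1}^nv_i\big(u_1N_i(k)-u_iN_1(k)\big)=O\big(\xi^{k(d-1)}\big).
\]
This is impossible, since $\one^T\vv\ne0$ and $|\lambda_t|>\xi^{d-1}$.
\end{proof}

\begin{prop}\label{prop:family}
There are windows $E_1,E_2,\dots$ and tilings $\TT_\omega\in\X_\varrho$, indexed by $\omega\in\{0,1\}^\N$, such that
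\begin{equation}\label{eq:separate}
\omega(m)\ne\eta(m)\qquad\Longrightarrow\qquad|\mu_{\TT_\omega}(E_m)-\mu_{\TT_\eta}(E_m)|>m\,p(E_m).
\end{equation}
\end{prop}

\begin{proof}
We attach a legal patch $P_\sigma$ to every finite binary word $\sigma$, starting with a single tile of $\TT$ for the empty word. Suppose that this was done for the words of length $m-1$. There are finitely many of them, so a single radius $r$ in Lemma \ref{lem:rep} serves all of their patches. By Lemma \ref{lem:key}, choose a window $E_m$ and points $x_0,x_1$ with
\begin{equation}\label{eq:gap}
|\mu(E_m+x_1)-\mu(E_m+x_0)|>(m+2r)\,p(E_m).
\end{equation}
Given a word $\sigma$ of length $m-1$ and a letter $j\in\{0,1\}$, pick $y$ with $\|y-x_j\|\le r$ and $P_\sigma\subset\TT-y$. Let $P_{\sigma j}$ be any patch of $\TT-y$ that contains $P_\sigma$ and covers both $E_m$ and the ball $B_m$. This patch is legal. Every tiling $\cS\supset P_{\sigma j}$ has $\mu_\cS(E_m)=\mu_{\TT-y}(E_m)=\mu(E_m+y)$, so Lemma \ref{lem:estimates}(a) gives
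\begin{equation}\label{eq:close}
|\mu_\cS(E_m)-\mu(E_m+x_j)|\le r\,p(E_m).
\end{equation}

For $\omega\in\{0,1\}^\N$, the legal patches $P_{\omega(1)\cdots\omega(m)}$ increase with $m$ and their supports exhaust $\R^d$. Their union is thus a tiling $\TT_\omega\in\X_\varrho$. At stage $m$ it satisfies \eqref{eq:close} with $j=\omega(m)$, and \eqref{eq:separate} follows from \eqref{eq:gap} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\TT_\omega$ and $\TT_\eta$ are BD-equivalent, then \eqref{eq:separate} and Lemma \ref{lem:estimates}(b) force $\omega(m)=\eta(m)$ for all large $m$. So each BD class contains $\TT_\omega$ for at most countably many $\omega$, and $|\BD(\X_\varrho)|\ge\cont$. Conversely, a tiling is determined by the types and positions of its countably many tiles, so $|\BD(\X_\varrho)|\le|\X_\varrho|\le\cont$.
\end{proof}

\begin{thebibliography}{Sol20}

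\bibitem[BG]{BG} M. Baake and U. Grimm, \emph{Aperiodic Order. Vol. 1: A Mathematical Invitation}, Cambridge University Press, 2013.

\bibitem[DF]{DF} A. Dudko and S. Favorov, \emph{A uniformly spread measure criterion}, arXiv:0805.0959.

\bibitem[FGS]{FGS} D. Frettl\"oh, A. Garber and L. Sadun, \emph{Number of bounded distance equivalence classes in hulls of repetitive Delone sets}, Discrete Contin. Dyn. Syst. \textbf{42} (2022); arXiv:2101.02514.

\bibitem[FSS]{FSS} D. Frettl\"oh, Y. Smilansky and Y. Solomon, \emph{Bounded displacement non-equivalence in substitution tilings}, J. Combin. Theory Ser. A \textbf{177} (2021); arXiv:1907.01597.

\bibitem[KS]{KS} M. Kelly and L. Sadun, \emph{Pattern equivariant mass transport in aperiodic tilings and cohomology}, arXiv:1809.09789.

\bibitem[Lac]{Lac} M. Laczkovich, \emph{Uniformly spread discrete sets in $\R^d$}, J. London Math. Soc. (2) \textbf{46} (1992), 39--57.

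\bibitem[Myc]{Myc} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

\bibitem[SS22]{SS22} Y. Smilansky and Y. Solomon, \emph{A dichotomy for bounded displacement equivalence of Delone sets}, Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:2011.00106.

\bibitem[SS26]{SS26} Y. Smilansky and Y. Solomon, \emph{BiLipschitz and bounded displacement equivalence of Delone sets}, arXiv:2609.01763.

\bibitem[ST]{ST} M. Sodin and B. Tsirelson, \emph{Uniformly spread measures and vector fields}, arXiv:0801.2505.

\bibitem[Sol14]{Sol14} Y. Solomon, \emph{A simple condition for bounded displacement}, J. Math. Anal. Appl. \textbf{414} (2014), 134--148.

\bibitem[Sol20]{Sol20} Y. Solomon, \emph{Continuously many bounded displacement non-equivalences in substitution tiling spaces}, J. Math. Anal. Appl. \textbf{492} (2020), 124426; arXiv:2004.07387.

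\end{thebibliography}

\end{document}
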